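\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\intx}{\mathring{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[A short proof of the local support theorem]
{A Short Proof of the Local Support Theorem for Radiation Fields on Asymptotically Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S\'a Barreto's local support theorem for the radiation fields on asymptotically Euclidean manifolds. It rests on one uniqueness lemma, proved by a Laplace transform and an integration by parts. Neither H\"ormander's Carleman estimates nor Tataru's theorem is used.
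\end{abstract}
\maketitle

\section{Introduction}

An asymptotically Euclidean manifold, in the sense of Melrose \cite{mel}, is a compact manifold with boundary $X$ whose interior $\intx$ carries a metric $g$ modeled at $\p X$ on the large end of a cone. By \cite{js}, there is a collar neighborhood of $\p X$ in which
\begin{equation}\label{metric}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2},\qquad (x,y)\in(0,\eps)\times\p X,
\end{equation}
where $x$ defines $\p X$ and $h(x)$ is a family of metrics on $\p X$, smooth up to $x=0$. The metric $g$ is complete. We write $d$ for its distance function, $\Delta_g$ for its positive Laplacian, and $n=\dim X$.

Given $f\in C_0^\infty(\intx)$, let $u$ solve
\begin{equation}\label{wave}
(\p_t^2+\Delta_g)u=0 \ \text{ for } t>0,\qquad u(0,z)=0,\quad \p_tu(0,z)=f(z),
\end{equation}
and put $u=0$ for $t<0$. Friedlander \cite{fr1,fr2} showed that
\begin{equation}\label{defv}
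v(x,s,y)=x^{-\frac{n-1}{2}}u\big(s+\tfrac1x,x,y\big)
\end{equation}
extends smoothly to $x=0$, for all $(s,y)\in\mr\times\p X$. The forward radiation field is
\[
\mcr_+(0,f)(s,y)=D_sv(0,s,y),\qquad D_s=-i\p_s.
\]
(The exponent $\frac n2$ written in \cite{sb13} corresponds to $\dim X=n+1$.)

In Euclidean space $\mcr_+$ is a modified Radon transform, and the support theorems of Helgason \cite{helg} and Wiegerinck \cite{wieg} describe how it locates the support of $f$. The following local version for general $g$ is the main result of S\'a Barreto \cite{sb13}.

\begin{thm}\label{main}
Let $(X,g)$ be asymptotically Euclidean, with $\eps$ as in \eqref{metric}. Let $f\in C_0^\infty(\intx)$, let $\Omega\subset\p X$ be open, let $s_0<0$, and set $\bar\eps=\min\{\eps,-1/s_0\}$. Then $\mcr_+(0,f)$ vanishes on $(-\infty,s_0]\times\Omega$ if and only if
\begin{equation}\label{dist}
d\big((x,y),\supp f\big)\geq s_0+\frac1x\qquad\text{for all }(x,y)\in(0,\bar\eps)\times\Omega.
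\end{equation}
\end{thm}

The case $\Omega=\p X$ goes back to \cite{sb03}. Rapidly decaying data on warped products are treated in \cite{sb07}, and asymptotically hyperbolic analogues in \cite{sb05,hs}.

In $\mr^n$, condition \eqref{dist} says that $\supp f$ lies in each half space $\{\langle z,\omega\rangle\leq|s_0|\}$, $\omega\in\Omega$. In general these half spaces are replaced by sets defined through sojourn times, as observed in \cite{sb13}.

\begin{cor}
Under the vanishing assumption of Theorem \ref{main}, let $\gamma$ be a unit speed geodesic tending to a point of $\Omega$, with $\lim_{t\to\infty}\big(t-1/x(\gamma(t))\big)<s_0$. Then $\gamma(0)\notin\supp f$.
\end{cor}
\begin{proof}
For large $t$ we have $d(\gamma(t),\gamma(0))\leq t<s_0+1/x(\gamma(t))$, and \eqref{dist} applies at $\gamma(t)$.
\end{proof}

The proof of Theorem \ref{main} in \cite{sb13} continues $v$ across $x=0$ by a formal power series argument. It then constructs strongly pseudoconvex surfaces, to which H\"ormander's Carleman estimates \cite[Chapter 28]{hor} apply. This gains a short interval in $s$, and $s_0$ is reached by alternating that step infinitely often with Tataru's unique continuation theorem \cite{tat}.

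Our proof needs none of these steps. We touch the support of the solution by a graph and exclude the point of contact by an elementary lemma, Lemma \ref{unique}. The lemma applies at $x=0$ directly. It also applies in the interior after the substitution $t=t_0+2\sqrt{rs}$, and there it replaces Tataru's theorem. The only facts about waves that we quote are the smoothness of $v$, which is needed to define $\mcr_+$, and finite speed of propagation:
\begin{equation}\label{speed}
\supp u\subset\{(t,z):t\geq d(z,\supp f)\}.
\end{equation}

Several ingredients are borrowed. Transforming in a variable on which the coefficients do not depend, and then using a Carleman estimate and complex analysis, is the strategy of Robbiano \cite{rob} and Tataru \cite{tat}; see \cite{ll} for an exposition. Lemma \ref{unique} belongs to that circle of results, but needs only a real Laplace transform and a classical Rellich-type multiplier. The substitution above, followed by the Laplace transform in $s$, is a local form of Kannai's transmutation from the wave equation to the heat equation \cite{kan}. We deal with the cut locus by Calabi's device \cite{cal}. Finally, the statement of Lemma \ref{arrival} is a known consequence of Tataru's theorem, and a reader willing to quote that theorem can skip its proof.

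\section{The proof of Theorem \ref{main}}

We may assume that $X$ is connected and that $K=\supp f$ is not empty. Fix $x_0\in(0,\eps)$ such that $K$ does not meet $\{x<x_0\}$, and set
\[
b(x,y)=d\big((x,y),K\big)-\frac1x .
\]
By \eqref{metric}, $|\nabla_g(1/x)|=1$, and the segment from $(x',y)$ to $(x,y)$ has length $|1/x'-1/x|$. Hence $b\geq-1/x_0$, and $b$ is nondecreasing in $x$. So
\[
b_0(y)=\lim_{x\to0}b(x,y)=\inf_x b(x,y)
\]
exists, and \eqref{dist} says exactly that $b_0\geq s_0$ on $\Omega$. From now on we consider $v$ on $0\leq x<x_0$, where it is smooth. By \eqref{speed} and continuity,
\begin{equation}\label{early}
v(x,s,y)=0\quad\text{if } s<b_0(y).
\end{equation}
Thus \eqref{dist} implies that $\mcr_+(0,f)$ vanishes on $(-\infty,s_0]\times\Omega$.

For the converse we use the equation satisfied by $v$. With $A=\p_x\log\sqrt{\det h}$, the change of variables \eqref{defv} turns \eqref{wave} into
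\begin{equation}\label{eqv}
\Big(\p_xx^2\p_x-\Delta_{h(x)}+2\p_x\p_s+A(\p_s+x^2\p_x)+\tfrac{n-1}{2}\big(xA-\tfrac{n-3}{2}\big)\Big)v=0 .
\end{equation}

More generally, let $M$ be a manifold, possibly with boundary. Let $P$ be a differential operator on $\mr_s\times M$ with smooth real coefficients \emph{independent of $s$}, given in local coordinates $m$ on $M$ by
\begin{equation}\label{defP}
P=\sum Q^{ij}\p_i\p_j-W\p_s+\text{terms of order at most one}.
\end{equation}
Here $Q$ is a symmetric bilinear form on covectors $\mu\in T^*M$, and $W$ is a vector field on $M$. We write $Q(\mu)=Q(\mu,\mu)$, regard vector fields also as linear functions of $\mu$, and use the Poisson bracket $\{F,G\}=\p_\mu F\cdot\p_mG-\p_mF\cdot\p_\mu G$.

To a real function $\vphi\in C^\infty(M)$ we associate the vector field and the function
\[
V=W+2Q(d\vphi,\cdot\,),\qquad q=W\vphi+Q(d\vphi).
\]
We call $\vphi$ \emph{admissible} at $m_0$ if there is $\kappa\in\mr$ such that, at $m_0$,
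\begin{equation}\label{adm}
Vq>\kappa q,\qquad\text{and}\qquad \{Q,V\}(\mu)+\kappa Q(\mu)>0\ \text{ whenever } V(\mu)=0,\ \mu\neq0 .
\end{equation}

\begin{lemma}\label{unique}
Let $\vphi$ be admissible at $m_0$. Suppose that, near $(\vphi(m_0),m_0)$, the function $w(s,m)$ and all its derivatives in $m$ are continuous, $Pw=0$ in the sense of distributions, and $w=0$ for $s<\vphi(m)$. If $m_0\in\p M$, suppose also that near this point $w=0$ on $\mr\times\p M$ and $Q$ vanishes on the conormals to $\p M$. Then $w=0$ near $(\vphi(m_0),m_0)$.
\end{lemma}

\begin{proof}
We may take $w$ real, and work in coordinates with $m_0=0$. The second condition in \eqref{adm} means that $\{Q,V\}+\kappa Q+CV^2$ is positive definite at $0$ for some $C$. So admissibility survives small $C^2$ perturbations of $\vphi$. Replacing $\vphi$ by $\vphi-\nu|m|^2$ with $\nu>0$ small, we may assume that
\begin{equation}\label{strict}
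s-\vphi(m)\geq\nu|m|^2\quad\text{on }\supp w .
\end{equation}

Let $P_\la$ be the operator on $M$ obtained by replacing $\p_s$ by $\la\geq1$ in $e^{\la\vphi}Pe^{-\la\vphi}$. Then
\[
P_\la=L+R,\qquad L=\sum\p_iQ^{ij}\p_j-\la V+\la^2q,\qquad |RU|\leq C(|dU|+\la|U|).
\]
Let $U(m)$ be real, smooth, supported near $0$, and zero on $\p M$. Set $c=\kappa+\dive V(0)$ and $k=c-\dive V$, so that $k(0)=\kappa$. We integrate by parts, using the pointwise identity
\[
2Q\big(dU,d(VU)\big)=V\big(Q(dU)\big)+\{Q,V\}(dU),
\]
and obtain
\begin{equation}\label{ident}
\begin{split}
-\int LU\,(2VU+cU)={}&2\la\|VU\|^2+\int\big(\{Q,V\}+kQ\big)(dU)\\
&+\la^2\int(Vq-kq)U^2-\frac{c\la}{2}\int(\dive V)U^2 .
\end{split}
\end{equation}
Integrals and $L^2$ norms are taken with respect to $dm$. There are no boundary terms. Indeed, each contains a factor $U$, $Q(dU)$ or $Q(dU,\mu)$ with $\mu$ conormal, and on $\p M$ the function $U$ vanishes and $dU$ is conormal.

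Put $E=\|dU\|^2+\la^2\|U\|^2$. By \eqref{adm}, there are $c_0>0$ and a neighborhood of $0$ such that, for $U$ supported there and $\la$ large, the right side of \eqref{ident} is at least $\la\|VU\|^2+c_0E$. The left side is at most $\la\|VU\|^2+\la\|U\|^2+C\la^{-1}\|LU\|^2$. Hence, for large $\la$,
\[
E\leq C\la^{-1}\|LU\|^2\leq C\la^{-1}\big(\|P_\la U\|^2+E\big).
\]
Absorbing the last term, we get in particular
\begin{equation}\label{est}
\la\|U\|\leq C\|P_\la U\| .
\end{equation}

Now take a cutoff $\chi(s,m)$ with small support, equal to $1$ near $(\vphi(0),0)$, and let
\[
U(m)=\int e^{-\la(s-\vphi(m))}(\chi w)(s,m)\,ds .
\]
By \eqref{strict}, $s-\vphi\geq\delta$ for some $\delta>0$ on the compact set $\supp w\cap\supp d\chi$. We can write $P(\chi w)=[P,\chi]w=F_0+\p_sF_1$, with $F_0,F_1$ continuous and supported in that set. Therefore
\[
P_\la U=\int e^{-\la(s-\vphi)}(F_0+\la F_1)\,ds=O(\la e^{-\la\delta}),
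\]
and \eqref{est} gives $\|U\|=O(e^{-\la\delta})$.

It remains to invert the Laplace transform. For a test function $\omega(m)$, let
\[
F(\tau)=\int(\chi w)\big(\tau+\delta+\vphi(m),m\big)\,\omega(m)\,dm .
\]
Then $F$ is continuous with compact support, and $\int e^{-\la\tau}F\,d\tau=e^{\la\delta}\int U\omega\,dm$ is bounded as $\la\to+\infty$. So $\int_{-\infty}^0e^{-\la\tau}F\,d\tau$ is an entire function of $\la$, of exponential type, which is bounded on the positive axis and on $\{\operatorname{Re}\la\leq0\}$. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that it is bounded. It is therefore constant, and it tends to $0$ as $\la\to-\infty$. Thus $F=0$ for $\tau<0$. As $\omega$ is arbitrary, $\chi w=0$ for $s<\vphi(m)+\delta$.
\end{proof}

When the support lies in a wedge, we are free to bend the graph, and admissibility comes from the next remark.

\begin{lemma}\label{bend}
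Suppose that at $m_0$ we have $Q(\mu)>0$ whenever $V(\mu)=0$, $\mu\neq0$. Let $\rho$ be a smooth real function with $\rho(m_0)=0$ and $V\rho(m_0)\neq0$. Then $\vphi+N\rho^2$ is admissible at $m_0$ for large $N$.
\end{lemma}

\begin{proof}
Adding $N\rho^2$ to $\vphi$ adds $4N\rho\,Q(d\rho,\cdot\,)$ to $V$ and $2N\rho V\rho+O(\rho^2)$ to $q$. So at $m_0$ it leaves $V$ and $q$ unchanged, adds $8NQ(d\rho,\mu)^2\geq0$ to $\{Q,V\}$, and adds $2N(V\rho)^2$ to $Vq$. Choose $\kappa$ so large that the second condition in \eqref{adm} holds for $N=0$, and then $N$ so large that the first one holds.
\end{proof}

Our first application is that the wave arrives at every point as early as \eqref{speed} allows.

\begin{lemma}\label{arrival}
For every $z_0\in\intx$, the point $(d(z_0,K),z_0)$ belongs to $\supp u$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{speed}, there is then $\alpha>0$ such that $(t,z_0)\notin\supp u$ for all $t\leq d(z_0,K)+\alpha$. Since $g$ is complete, the function $\sqrt{t^2+\alpha^2}+d(z_0,z)$ attains its minimum $c$ over $\supp u$ at some point $(t_1,z_1)$. As $\{0\}\times K\subset\supp u$, we have $t_1<c\leq\alpha+d(z_0,K)$, and so $z_1\neq z_0$.

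On a minimizing geodesic from $z_0$ to $z_1$, pick $z_2\neq z_1$ so close to $z_1$ that $d(z_2,\cdot\,)$ is smooth near $z_1$. Let $\ell(z)=c-d(z_0,z_2)-d(z_2,z)$. By the triangle inequality, $\sqrt{t^2+\alpha^2}\geq\ell(z)$ on $\supp u$, with equality at $(t_1,z_1)$. Thus, for $z$ near $z_1$, the smooth function $\rho=\ell^2-\alpha^2$ satisfies
\begin{equation}\label{touch}
t^2\geq\rho(z)\ \text{ on }\supp u,\qquad \rho(z_1)=t_1^2,\qquad |\nabla_g\rho|^2=4(\rho+\alpha^2).
\end{equation}

We now add a variable $r$, close to $1$. For $t_0\geq0$ to be chosen, let
\[
w(s,r,z)=r^{-1/2}\,u\big(t_0+2\sqrt{rs},z\big),\qquad s>0 .
\]
Then $\p_sw=s^{-1/2}(\p_tu)(t_0+2\sqrt{rs},z)$, so $\p_r\p_sw=r^{-1/2}\p_t^2u$, and
\begin{equation}\label{eqw}
(-\Delta_g-\p_r\p_s)w=0 .
\end{equation}
This has the form \eqref{defP} with $m=(r,z)$, $W=\p_r$ and $Q=|\zeta|_g^2$, where $\zeta$ is dual to $z$. We take $m_0=(1,z_1)$. For any $\vphi$ we have $V=\p_r+2\nabla_g\vphi$. Hence $Q>0$ on the nonzero covectors that annihilate $V$, and $\{Q,V\}=4\Hess_g\vphi(\zeta,\zeta)$. In each of the two cases below, Lemma \ref{unique} will show that $u$ vanishes near $(t_1,z_1)$, which is a contradiction.

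\smallskip
\emph{The case $t_1>0$.} Let $t_0=t_1-\theta$ with $\theta>0$ small, and set
\[
\psi=\sqrt\rho-t_0,\qquad\vphi=\frac{\psi^2}{4r}.
\]
Note that $\psi(z_1)=\theta$, while the derivatives of $\psi$ do not depend on $\theta$. The point $(\vphi(m_0),m_0)$ corresponds to $(t_1,z_1)$, and by \eqref{touch} we have $w=0$ for $s<\vphi$ near it. Also by \eqref{touch}, $a:=|\nabla_g\psi|^2-1=\alpha^2/\rho$ is positive. We compute
\[
V=\p_r+\frac{\psi}{r}\nabla_g\psi,\qquad q=\frac{a\psi^2}{4r^2}>0,
\]
and so, at $m_0$,
\[
\frac{Vq}{q}=2a+O(\theta),\qquad
\{Q,V\}=2\langle d\psi,\zeta\rangle_g^2+2\theta\Hess_g\psi(\zeta,\zeta)\geq-C\theta\,Q .
\]
Hence \eqref{adm} holds with $\kappa=a(z_1)$ if $\theta$ is small, and Lemma \ref{unique} applies.

\smallskip
\emph{The case $t_1=0$.} Let $t_0=0$, and put $w=0$ for $s\leq0$. Since $u(0,z)=0$ and $\p_r$ acts on $u$ as $(t/2r)\p_t$, the function $w$ and all its derivatives in $(r,z)$ are continuous across $s=0$. So \eqref{eqw} holds there in the sense of distributions. By \eqref{touch}, $s\geq\max\{\rho,0\}/(4r)$ on $\supp w$, while $\rho(z_1)=0$ and $d\rho(z_1)\neq0$. For the weight $\rho/5$ we have $V\rho=\frac25|\nabla_g\rho|^2\neq0$ at $m_0$. By Lemma \ref{bend}, $\vphi=\rho/5+N\rho^2$ is admissible at $m_0$ for some $N$. Since $\vphi\leq\max\{\rho,0\}/(4r)$ near $m_0$, Lemma \ref{unique} applies again.
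\end{proof}

We can now complete the proof of Theorem \ref{main}. Assume that $\mcr_+(0,f)$ vanishes on $(-\infty,s_0]\times\Omega$. Integrating in $s$ and using \eqref{early}, we find that
\begin{equation}\label{trace}
v(0,s,y)=0\quad\text{for } s\leq s_0,\ y\in\Omega .
\end{equation}
On the other hand, Lemma \ref{arrival} gives $(x,b(x,y),y)\in\supp v$ for $0<x<x_0$. Letting $x\to0$,
\begin{equation}\label{front}
(0,b_0(y),y)\in\supp v\quad\text{for every }y\in\p X .
\end{equation}

Suppose that $b_0(y_0)<s_0$ for some $y_0\in\Omega$. Choose a smooth function $\beta\geq0$ on $\p X$ with $\beta(y_0)=0$ and $\beta\geq s_0+1/x_0$ outside $\Omega$. Then $c=\inf_{\p X}(b_0+\beta)<s_0$, and by \eqref{early},
\begin{equation}\label{below}
v=0\quad\text{for } s<c-\beta(y).
\end{equation}
Applying \eqref{front} along a convergent minimizing sequence for $b_0+\beta$, we obtain a point
\[
(0,s_1,y_1)\in\supp v\qquad\text{with}\qquad s_1=c-\beta(y_1)\geq-1/x_0 .
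\]
Here $s_1<s_0$, and $y_1\in\Omega$ because $\beta(y_1)<s_0+1/x_0$. By \eqref{trace}, $v$ vanishes on $\{x=0\}$ near this point.

Equation \eqref{eqv} has the form \eqref{defP} with
\[
m=(x,y),\qquad W=-2\p_x,\qquad Q=x^2\xi^2+|\eta|_{h(x)}^2,
\]
where $(\xi,\eta)$ is dual to $(x,y)$. In particular $Q(dx)=0$ at $x=0$. For the weight $c-\beta(y)-x$ we have $V=-2\p_x-2\nabla_h\beta$ at $x=0$. So $Vx\neq0$ there, and every nonzero covector annihilating $V$ has $\eta\neq0$, hence $Q>0$. By Lemma \ref{bend},
\[
\vphi=c-\beta(y)-x+Nx^2
\]
is admissible at $(0,y_1)$ for some $N>0$. We have $\vphi(0,y_1)=s_1$, and \eqref{below} shows that $v=0$ for $s<\vphi$ when $0\leq x\leq1/N$. Lemma \ref{unique} now gives $v=0$ near $(0,s_1,y_1)$, a contradiction. Therefore $b_0\geq s_0$ on $\Omega$, which is \eqref{dist}. \qed

\begin{thebibliography}{99}

\bibitem{cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

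\bibitem{fr1} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 483--515.

\bibitem{fr2} F. G. Friedlander, \emph{Notes on the wave equation on asymptotically Euclidean manifolds}, J. Funct. Anal. \textbf{184} (2001), 1--18.

\bibitem{helg} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{hs} R. Hora and A. S\'a Barreto, \emph{Inverse scattering with partial data on asymptotically hyperbolic manifolds}, arXiv:1307.8402.

\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{js} M. S. Joshi and A. S\'a Barreto, \emph{Recovering asymptotics of metrics from fixed energy scattering data}, Invent. Math. \textbf{137} (1999), 127--143.

\bibitem{kan} Y. Kannai, \emph{Off diagonal short time asymptotics for fundamental solutions of diffusion equations}, Comm. Partial Differential Equations \textbf{2} (1977), 781--830.

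\bibitem{ll} C. Laurent and M. L\'eautaud, \emph{Lectures on unique continuation for waves}, arXiv:2307.02155.

\bibitem{mel} R. B. Melrose, \emph{Geometric Scattering Theory}, Cambridge University Press, 1995.

\bibitem{rob} L. Robbiano, \emph{Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques}, Comm. Partial Differential Equations \textbf{16} (1991), 789--800.

\bibitem{sb03} A. S\'a Barreto, \emph{Radiation fields on asymptotically Euclidean manifolds}, Comm. Partial Differential Equations \textbf{28} (2003), 1661--1673.

\bibitem{sb05} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. \textbf{129} (2005), 407--480.

\bibitem{sb07} A. S\'a Barreto, \emph{A support theorem for the radiation fields on asymptotically Euclidean manifolds}, arXiv:0709.3650.

\bibitem{sb13} A. S\'a Barreto, \emph{A local support theorem for the radiation fields on asymptotically Euclidean manifolds}, arXiv:1310.7986.

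\bibitem{tat} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations \textbf{20} (1995), 855--884.

\bibitem{wieg} J. Wiegerinck, \emph{A support theorem for Radon transforms on $\mr^n$}, Indag. Math. \textbf{47} (1985), 87--93.

\end{thebibliography}
\end{document}
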